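\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Vm}{V_{\rm max}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\medskip\par\noindent}

\title{The rate of convergence towards\\ the kinetic eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hyperbolic scaling, the phase of the linear BGK equation with bounded velocities is known to converge to the solution of a Hamilton-Jacobi equation. We determine the exact order of the error over Lipschitz data, for every velocity distribution $M$. In dimension $n$, the error is $\frac n2\eps\log\frac1\eps+O(\eps)$ when $M$ is nondegenerate and the cell problem has a bounded solution. It keeps the order $\eps\log\frac1\eps$ under a polynomial lower bound on $M$, and it can decay arbitrarily slowly otherwise. We also prove convergence, with a rate, for irreducible scattering kernels such as convolutions, without assuming that the cell problem is solvable.

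\begin{center}\textbf{R\'esum\'e}\end{center}
\noindent\textbf{Vitesse de convergence vers l'\'equation eikonale cin\'etique.}
Nous d\'eterminons l'ordre exact de l'erreur entre la phase de l'\'equation BGK lin\'eaire et sa limite hyperbolique, pour toute distribution de vitesses born\'ees. Nous traitons aussi des noyaux de collision g\'en\'eraux, sans supposer que le probl\`eme de cellule admet une solution.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $f^\eps=Me^{-\varphi^\eps/\eps}$ la solution de l'\'equation BGK lin\'eaire en \'echelle hyperbolique. D'apr\`es Bouin et Calvez, puis Caillerie, $\varphi^\eps$ tend vers la solution de $\partial_t\varphi^0+H(\nabla_x\varphi^0)=0$. Notons $H_T$ le hamiltonien obtenu en supprimant les vols libres de dur\'ee sup\'erieure \`a $T$. Nous montrons que la plus grande erreur au temps $t$, parmi les donn\'ees $\Lambda$-lipschitziennes, est de l'ordre de
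\[
\eps\log(t/\eps)+t\sup_{|p|\le\Lambda}\big(H(p)-H_{t/\eps}(p)\big).
\]
La preuve n'utilise pas de correcteur. La phase est minor\'ee gr\^ace \`a une approximation poly\'edrale du lagrangien. Pour la majorer, on d\'ecoupe les trajectoires en un nombre born\'e de morceaux, que l'on recolle ensuite.

\section{Large-scale limit and rate of convergence of the phase}

We study the following linear kinetic equation on $\R_+\times\R^n\times V$, written in the hyperbolic scaling:
\begin{equation}\label{kin}
\partial_tf^\eps+v\cdot\nabla_xf^\eps=\frac1\eps\Big(M(v)\int_Vk(v,v')f^\eps(t,x,v')\,dv'-\nu(v)f^\eps\Big).
\end{equation}
The velocities range over a Borel set $V\subset\{|v|\le\Vm\}$, and $M$ is a probability density. The choice $k=\nu=1$ gives the BGK operator. The phase is defined by $f^\eps=Me^{-\varphi^\eps/\eps}$, and $u^\eps=e^{-\varphi^\eps/\eps}$ solves
\begin{equation}\label{equ}
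\partial_tu^\eps+v\cdot\nabla_xu^\eps=\frac1\eps\cL u^\eps,\quad \cL=\cK-\nu,\quad \cK F(v)=\int_Vk(v,v')F(v')M(dv').
\end{equation}
In this form $M$ may be any probability measure on $V$, and we write $\av F=\int F\,dM$. The functions $k\ge0$ and $\nu$ are Borel, with $\cK1$ and $\nu$ bounded. Solutions are understood in the Duhamel sense, with a Lipschitz datum $\varphi^\eps(0,x,v)=\varphi_0(x)$.

The effective Hamiltonian is the generalized principal eigenvalue
\begin{equation}\label{defH}
H(p)=\inf\big\{\lambda:\ (\cL+v\cdot p)Q\le\lambda Q\text{ for some $Q$ with }0<\inf Q\le\sup Q<\infty\big\}.
\end{equation}
It is convex and Lipschitz, and $H(p)\ge\sigma(p):=\sup_V(v\cdot p-\nu(v))$. We denote by $\varphi^0$ the viscosity solution of
\begin{equation}\label{HJ}
\partial_t\varphi^0+H(\nabla_x\varphi^0)=0,\qquad\varphi^0(0,\cdot)=\varphi_0 .
\end{equation}
Fix $\Lambda>0$. The change $\varphi_0\to\varphi_0(\eps\,\cdot)/\eps$ preserves Lipschitz constants, so the worst error has the form
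\[
\sup_{\mathrm{Lip}(\varphi_0)\le\Lambda}\ \sup_{x,v}\ |\varphi^\eps(t,x,v)-\varphi^0(t,x)|=\eps\,\cE(t/\eps).
\]
Since the speed of propagation is finite, bounded nonnegative data give the same function $\cE$. Below, $c$ and $C$ are positive constants which depend on $\Lambda$ and on the model, but not on time or on $\varphi_0$. The symbol $\asymp$ means that the ratio of the two sides lies between two such constants for large $T$.

For the BGK operator, \eqref{defH} reduces to
\begin{equation}\label{disp}
H(p)=\inf\Big\{\lambda>\sigma(p):\ \int_V\frac{M(dv)}{1+\lambda-v\cdot p}\le1\Big\}.
\end{equation}
Discarding the free flights longer than $T$ gives a second Hamiltonian $H_T\le H$, the unique real solution of
\begin{equation}\label{HT}
\int_V\int_0^Te^{-s(1+H_T(p)-v\cdot p)}\,ds\,M(dv)=1 .
\end{equation}

\begin{theorem}\label{bgk}
Let $k=\nu=1$. Let $M$ be any probability measure other than a Dirac mass, with $V\subset\operatorname{supp}M$. Then
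\begin{equation}\label{exact}
\cE(T)\asymp\log T+T\sup_{|p|\le\Lambda}\big(H(p)-H_T(p)\big),
\end{equation}
and this quantity is $o(T)$. Moreover:
\begin{enumerate}
\item[(i)] If $M(B(v,r))\ge cr^d$ for some $d$, all $v\in V$ and all $r\le1$, then $\cE(T)\asymp\log T$.
\item[(ii)] If $H(p)>\sigma(p)$ for $|p|\le\Lambda$, and $M$ is not carried by an affine hyperplane, then $\cE(T)=\frac n2\log T+O(1)$.
\end{enumerate}
\end{theorem}

The limit \eqref{HJ} was derived by Bouin and Calvez \cite{BC}. Their argument applies when the integral in \eqref{disp} takes the value $1$ at some $\lambda>\sigma(p)$, which is the situation of (ii). Caillerie \cite{Cai} showed that this can fail, and extended the convergence to the singular case $H(p)=\sigma(p)$. Bouin and Caillerie \cite{BCai} added a reaction term and ill-prepared data. Gaussian velocities require a different scaling \cite{BCGN}. These proofs rest on compactness or on half-relaxed limits, and to our knowledge no rate was available.

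For viscous Hamilton-Jacobi equations, the rate $\eps\log\frac1\eps$ was obtained under convexity assumptions in \cite{CD,CG}. Liu, Tran and Yu \cite{LTY} proved it, with the constant $\frac n2$, in the homogenization of a viscous quadratic equation. Statement (ii) is the kinetic counterpart of their result. The singular case is different: there is no bounded corrector, and $H$ need be neither differentiable nor strictly convex. Large deviations may then be produced by a single long flight \cite{Mori}, and this is the origin of the second term in \eqref{exact}.

We turn to general kernels, for which we make three assumptions.
\begin{enumerate}
\item[(H1)] There are $j\ge1$ and $c>0$ such that $\cK^jF\ge c\av F$ for all $F\ge0$.
\item[(H2)] $\eta(A):=\sup_v\int_V\big[(k(v,v')-A)_++(k(v',v)-A)_+\big]M(dv')\to0$ as $A\to\infty$.
\item[(H3)] For every $p$, $\sigma(p)$ is also the $M$-essential supremum of $v\cdot p-\nu(v)$.
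\end{enumerate}
The last one is a normalization. It holds if $\nu$ is continuous and $V\subset\operatorname{supp}M$, and it always holds once a null set is removed from $V$. We set
\begin{gather*}
\kappa(T)=\inf_{A\ge1}\big(\log A+T\eta(A)\big),\qquad
\omega(T)=\sup_{|p|\le\Lambda}-\log\big\langle e^{-T(\sigma(p)-v\cdot p+\nu)}\big\rangle,\\
R(T)=\sup_{|p|\le\Lambda}\big|\log\av{e^{T(\cL+v\cdot p)}1}-TH(p)\big| .
\end{gather*}
The quantity $R$ is the error on the density $\av{u}$ for affine data, and involves only the velocity variable.

\begin{theorem}\label{gen}
Assume (H1)--(H3).
\begin{enumerate}
\item[(i)] For $T\ge2$, $\cE(T)\le C(\log T+\kappa(T)+\omega(T))=o(T)$. In particular $\varphi^\eps\to\varphi^0$ uniformly on $[0,t]\times\R^n\times V$, for every $t$.
\item[(ii)] If $H$ is not affine on $\{|p|\le\Lambda\}$, then $\cE(T)\ge\frac12\log T-C$. If in addition $\kappa(T)=O(\log T)$, then $\cE(T)\asymp\log T+R(T)$.
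\item[(iii)] Suppose that $M$ is not carried by an affine hyperplane, and that for each $|p|\le\Lambda$ the cell problem $(\cL+v\cdot p)Q=H(p)Q$ has a solution with $0<\inf Q\le\sup Q<\infty$. Then $\cE(T)=\frac n2\log T+O(1)$.
\end{enumerate}
\end{theorem}

If $k(v,\cdot)$ and $k(\cdot,v)$ are bounded in $L^q(M)$ for some $q>1$, then $\eta(A)\le CA^{1-q}$ and $\kappa(T)=O(\log T)$. If $\nu$ is H\"older continuous and $M(B(v,r))\ge cr^d$, then $\omega(T)=O(\log T)$, as one sees by integrating over a small ball around an almost maximal $v$.

Bouin \cite{B} proved convergence for general operators when the cell problem has a positive solution depending smoothly on $p$. Removing this assumption was left open in \cite{BCai}, and the convolution operator $K*f-f$ was proposed in \cite{BC}. Theorem \ref{gen} covers the latter on any bounded connected open set $V$, with $M$ uniform, if $0\le K\in L^1$ and $K\ge c$ near the origin. Indeed, (H1) follows by chaining small balls. The error is $O(\eps\log\frac1\eps)$ if moreover $K\in L^q$ with $q>1$ and $\partial V$ is Lipschitz. Qualitative large deviation principles for related processes are classical \cite{NN,Z}, and our main contribution is the size of the error.

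The last theorem needs no assumption on the collisions. It says that the phase converges to $\varphi^0$ as soon as it becomes independent of $v$, and at the same speed up to a term $\eps\log\frac1\eps$.

\begin{theorem}\label{crit}
Let $\cK F(v)=\int F(v')k(v,dv')$ be any bounded nonnegative kernel, possibly singular. Let $\cO(T)$ be the supremum of $\varphi^1(t,x,v)-\varphi^1(t,x,v')$ over $t\le T$, $x$, $v$, $v'$ and all $\Lambda$-Lipschitz data. Then, for $T\ge2$,
\[
\tfrac12\cO(T)\le\sup_{t\le T}\cE(t)\le C\big(\log T+\cO(T)\big).
\]
\end{theorem}

Let us illustrate Theorem \ref{bgk}. In both examples of \cite{BC}, the uniform law on $(-1,1)$ and the two-velocity model, the worst error is $\frac12\eps\log(t/\eps)+O(\eps)$ for $t\ge\eps$. Now let $V$ be the open unit ball and $M$ a positive radial density. Put $\gamma(s)=\av{e^{-s(1-v\cdot\e)}}$, where $\e$ is a unit vector. We shall check that
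\begin{equation}\label{radial}
\cE(T)\asymp\log T-\log\gamma(\Lambda T)\qquad\text{if }\Lambda\ge\int_0^\infty\sqrt{\gamma(s)}\,ds .
\end{equation}
For $M$ proportional to $\exp(-(1-|v|^2)^{-\alpha})$, Laplace's method gives $-\log\gamma(s)\asymp s^{\alpha/(1+\alpha)}$. For large $\Lambda$, the error at $t=1$ is then of order $\eps^{1/(1+\alpha)}$, so every exponent in $(0,1)$ occurs. Other choices of $M$ make the convergence arbitrarily slow (Step 8).

We close this section with two complements and one question.
\begin{enumerate}
\item Under (H1), the density satisfies $\av{u^\eps}\le C(t/\eps)^{n/2}e^{-\varphi^0/\eps}$ for $t\ge2\eps$, whatever $M$ is. This follows from \eqref{lower} and \eqref{Zbound} below.
\item Ill-prepared data can be included. Assume (H1) and $V\subset\operatorname{supp}M$, let $\varphi_0(x,v)$ be $\Lambda$-Lipschitz, and put $\underline\varphi=\inf_v\varphi_0$. As in Step 4, $u^\eps(\eps,x,v)\ge c\av{e^{-\varphi_0(x,\cdot)/\eps}}$. Hence, for every $r>0$,
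\[
-C\eps\le\varphi^\eps(\eps,x,v)-\underline\varphi(x)\le C\eps+\Lambda r-\eps\log\inf_{v'\in V}M(B(v',r)).
\]
By comparison, our upper bounds on the error hold for $t\ge\eps$ with these additional terms, the limit having the datum $\underline\varphi$.
\item In the singular case we determine the order of $\cE$, but not its leading constant. That constant can exceed $\frac n2$. For the uniform law on the unit ball, $n\ge2$, we have $\cE(T)=\frac n2\log T+O(1)$ if $\Lambda<\frac n{n-1}$, whereas $\frac{n+1}2\log T-C\le\cE(T)\le C\log T$ if $\Lambda>\frac n{n-1}$ (Step 8).
\end{enumerate}

\section{Proof of Theorems \ref{bgk}, \ref{gen} and \ref{crit}}

We take $\eps=1$ and $T\ge2$, we write $u=e^{-\varphi}$ for the solution of \eqref{equ}, and $g$ for its $\Lambda$-Lipschitz initial phase. Unless otherwise stated, $|p|\le\Lambda$. Steps 1--3 reduce the error to estimates on plane waves. They are valid for any bounded kernel and any probability measure $M$. Step 4 proves these estimates, and the remaining steps deal with sharpness.

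\step{Step 1. Representation formulas.}
Let $(v_s)$ be the jump process on $V$ with rates given by the kernel of $\cK$. We write $\E_v$ when it starts from $v$, and $\E_M$ when it starts from the law $M$. Put $X_t=\int_0^tv_s\,ds$ and $W_t=\exp\int_0^t(\cK1-\nu)(v_s)\,ds$. In the BGK case $W_t=1$. Iterating the Duhamel formula gives
\begin{equation}\label{FK}
u(t,x,v)=\E_v\big[W_te^{-g(x-X_t)}\big],\qquad e^{t(\cL+v\cdot p)}F=\E_v\big[W_te^{p\cdot X_t}F(v_t)\big].
\end{equation}
In particular $\log u$ is Lipschitz in $(t,x)$, uniformly in $v$ and $g$.

For any $p\in\R^n$, the function $t\mapsto\log\sup_Ve^{t(\cL+v\cdot p)}1$ is subadditive. Its growth rate is $H(p)$. Indeed, a function $Q$ as in \eqref{defH} bounds this rate by $\lambda$. Conversely, if $\lambda$ exceeds the rate, then $Q=\int_0^\infty e^{t(\cL+v\cdot p-\lambda)}1\,dt$ is admissible in \eqref{defH}. By \eqref{FK}, $H$ is therefore convex and $\Vm$-Lipschitz. Omitting the dependence on $p$, we set
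\begin{gather*}
w_t=W_te^{p\cdot X_t-tH(p)},\qquad S_t=e^{t(\cL+v\cdot p-H(p))},\\
N_t=\sup_VS_t1,\qquad Z_t=\av{S_t1}.
\end{gather*}
The semigroup $S_t$ is positive and has growth rate zero, so that
\begin{equation}\label{one}
\inf_VS_t1\le1\le N_t .
\end{equation}

The solution of \eqref{HJ} is given by the Hopf-Lax formula \cite{BE}, with the Legendre transform $H^*$ as Lagrangian. Since $g$ is $\Lambda$-Lipschitz, we may replace $H^*$ by its inf-convolution with $\Lambda|\cdot|$. Thus
\begin{equation}\label{HL}
\varphi^0(T,x)=\inf_z\big\{g(x-z)+TL_\Lambda(z/T)\big\},\qquad L_\Lambda(y)=\max_{|p|\le\Lambda}\big(p\cdot y-H(p)\big).
\end{equation}
Both $\varphi(t,\cdot)$ and $\varphi^0(t,\cdot)$ stay within $Ct$ of $g$, so $\cE(t)\le Ct$.

Two data play a special role. For $g(x)=p\cdot x$, we have $\varphi^0-\varphi=\log S_t1$, whence $\cE\ge R$. For $g(x)=\Lambda|x|$, the solution is
\[
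G_{t,z}(v):=u(t,z,v)=\E_v\big[W_te^{-\Lambda|X_t-z|}\big].
\]
For a general $g$ and any $z$, \eqref{FK} gives
\begin{equation}\label{cone}
u(T,x,v)\ge e^{-g(x-z)}G_{T,z}(v).
\end{equation}

\step{Step 2. Lower bound on the phase.}
We approximate $L_\Lambda$ by a maximum of few affine functions. The construction is a form of Dudley's approximation of convex bodies \cite{Du}.

\begin{proposition}\label{proplow}
There is a set $P\subset\{|p|\le\Lambda\}$ with at most $CT^{n/2}$ points such that
\begin{equation}\label{lower}
u(T,x,v)\le e^{1-\varphi^0(T,x)}\sum_{p\in P}S_T1(v).
\end{equation}
\end{proposition}

\noindent\textbf{Proof.}
Take a $T^{-1/2}$-net of the ball of radius $\Lambda+\Vm$, with at most $CT^{n/2}$ points. For $q$ in this net, let $p_q$ minimize $H(p)+\frac12|p-q|^2$ over $|p|\le\Lambda$. Let $P$ be the set of these points. With $y_q=q-p_q$, minimality gives $H(p)\ge H(p_q)+y_q\cdot(p-p_q)$ for $|p|\le\Lambda$.

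Given $|y|\le\Vm$, let $p$ achieve the maximum in $L_\Lambda(y)$, and choose $q$ within $T^{-1/2}$ of $p+y$. Then
\[
L_\Lambda(y)-\big(p_q\cdot y-H(p_q)\big)\le(p-p_q)\cdot(y-y_q)\le\tfrac14|p+y-q|^2\le1/T .
\]
Hence $e^{TL_\Lambda(X_T/T)}\le e\sum_{p\in P}e^{p\cdot X_T-TH(p)}$. By \eqref{HL}, $g(x-X_T)\ge\varphi^0(T,x)-TL_\Lambda(X_T/T)$, and we conclude with \eqref{FK}. \hfill$\square$

\step{Step 3. Upper bound on the phase.}
An exponential weight only selects displacements whose convex hull contains the target. To reach the target itself, we cut pieces out of the corresponding trajectories and join them. Cutting curves in this way goes back to Burago \cite{Bu}, and gave the optimal rate in first-order convex homogenization \cite{TY}. The use of convex hulls is in the spirit of Alexander \cite{Al}. We rely on the following theorem of Stromquist and Woodall \cite{SW}: \emph{given $m$ nonatomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $m$ intervals has mass $\theta$ for each of them.}

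\begin{proposition}\label{key}
Let $\Theta\ge\log T$. Assume that, for all $s,t\in[0,T]$, $z\in\R^n$ and $|p|\le\Lambda$,
\begin{gather}
N_t\le e^\Theta,\qquad Z_T\ge e^{-\Theta},\label{hypA}\\
\inf_VG_{t,z}\ge e^{-\Theta}\av{G_{t,z}},\qquad\av{S_sG_{t,z}}\le e^\Theta\av{G_{t,z}}.\label{hypB}
\end{gather}
Then $\cE(T)\le C\Theta$.
\end{proposition}

\noindent\textbf{Proof.}
Proposition \ref{proplow} gives $\varphi-\varphi^0\ge-C\Theta$ at time $T$. Put $a(t,z)=-\log\av{G_{t,z}}$. This function is Lipschitz in $t$ and $\Lambda$-Lipschitz in $z$. The Markov property at time $t$ and the first inequality in \eqref{hypB} give
\begin{equation}\label{sub}
a(t+t',z+z')\le a(t,z)+a(t',z')+\Theta\qquad(t'\le T).
\end{equation}
By \eqref{HL}, \eqref{cone} and \eqref{hypB}, it is enough to prove that, for every $z$,
\begin{equation}\label{goal}
a(T,z)\le TL_\Lambda(z/T)+C\Theta .
\end{equation}

\smallskip\noindent\emph{Choice of the weight.}
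Let $[X]\in\mathbb Z^n$ denote the componentwise integer part. For $\zeta\in\mathbb Z^n$, define $e^{-b_\zeta}=\E_M[W_T\mathbf 1_{[X_T]=\zeta}]$. We keep only the points $\zeta$ with $b_\zeta<\infty$, of which there are at most $CT^n$. Consider
\[
\Phi(\theta,p)=\sum_\zeta\theta_\zeta\big(b_\zeta+p\cdot(z-\zeta)\big),
\]
where $\theta$ is a probability vector and $|p|\le\Lambda$. This function is affine in each variable, so it has a saddle point $(\theta,p)$, minimal in $\theta$ and maximal in $p$. We fix this $p$, and put $\bar z=\sum\theta_\zeta\zeta$. Maximality in $p$ means that
\begin{equation}\label{align}
\Lambda|z-\bar z|=p\cdot(z-\bar z).
\end{equation}
Minimality in $\theta$ means that every $\zeta$ with $\theta_\zeta>0$ maximizes $p\cdot\zeta-b_\zeta$. Since $e^{-\Theta}\le Z_T\le C\sum_\zeta e^{p\cdot\zeta-b_\zeta-TH(p)}$, every such $\zeta$ satisfies
\begin{equation}\label{heavy}
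\E_M\big[w_T\mathbf 1_{[X_T]=\zeta}\big]\ge e^{-C\Theta}.
\end{equation}
By Carath\'eodory's theorem, $\bar z=\sum_{i=0}^n\theta_i\zeta_i$ is a convex combination of $n+1$ points satisfying \eqref{heavy}.

\smallskip\noindent\emph{Cutting.}
We claim that, if $\zeta$ satisfies \eqref{heavy} and $\vartheta\in[0,1]$, then
\begin{equation}\label{frac}
a(\vartheta T,\vartheta\zeta)\le\vartheta\big(p\cdot\zeta-TH(p)\big)+C\Theta .
\end{equation}
Take a trajectory with $[X_T]=\zeta$. Apply the Stromquist-Woodall theorem on $[0,T]$ to the normalizations of the measures $ds$ and $(1+\Vm+v_s\cdot\e_i)\,ds$, where $(\e_i)$ is the canonical basis. We obtain $n+1$ intervals, possibly reduced to points, whose lengths add up to $\vartheta T$ and whose displacements add up to $\vartheta X_T$. Round their endpoints down to integers $s_j\le t_j$, and set $\ell_j=t_j-s_j$ and $z_j=[X_{t_j}-X_{s_j}]$. Then
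\begin{equation}\label{list}
\Big|\sum_j\ell_j-\vartheta T\Big|+\Big|\sum_jz_j-\vartheta\zeta\Big|\le C .
\end{equation}
At most $T^C$ lists $(s_j,t_j,z_j)_{0\le j\le n}$ can arise in this way. The event $\{[X_T]=\zeta\}$ is thus covered by at most $T^C$ events $\bigcap_j\{[X_{t_j}-X_{s_j}]=z_j\}$. By \eqref{heavy}, there is one deterministic list satisfying \eqref{list} such that, for every $j$,
\[
e^{-C\Theta}\le\E_M\big[w_T\mathbf 1_{[X_{t_j}-X_{s_j}]=z_j}\big].
\]
We apply the Markov property at times $t_j$ and $s_j$. The right-hand side is at most $N_{T-t_j}\av{S_{s_j}F_j}$, where
\[
F_j(v)=\E_v\big[w_{\ell_j}\mathbf 1_{[X_{\ell_j}]=z_j}\big]\le Ce^{p\cdot z_j-\ell_jH(p)}G_{\ell_j,z_j}(v).
\]
Using \eqref{hypA} and the second inequality in \eqref{hypB}, we get
\[
a(\ell_j,z_j)\le p\cdot z_j-\ell_jH(p)+C\Theta .
\]
Summing over $j$ with \eqref{sub} and \eqref{list} proves \eqref{frac}.

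\smallskip\noindent\emph{Joining.}
Apply \eqref{frac} to each pair $(\theta_i,\zeta_i)$, and sum with \eqref{sub}. This gives $a(T,\bar z)\le p\cdot\bar z-TH(p)+C\Theta$. By \eqref{align},
\[
a(T,z)\le a(T,\bar z)+\Lambda|z-\bar z|\le p\cdot z-TH(p)+C\Theta ,
\]
which implies \eqref{goal}. \hfill$\square$

\medskip
Theorem \ref{crit} follows at once. Its first inequality is the triangle inequality. For the second, take $t\le T$ and use the two special data of Step 1. They give $N_t\le e^{\cO(T)}\inf S_t1$ and $\sup G_{t,z}\le e^{\cO(T)}\inf G_{t,z}$. In view of \eqref{one}, both \eqref{hypA} and \eqref{hypB} hold with $\Theta=\log T+2\cO(T)$. Since $\cO$ is nondecreasing and $\cE(t)\le Ct$, the bound extends to all $t\le T$.

\step{Step 4. Plane waves, and proof of Theorem \ref{gen} (i).}
By (H1), $e^{\cL}F\ge e^{-\|\nu\|_\infty}\cK^jF/j!\ge c\av F$ for $F\ge0$. The Markov property at time $1$ and the Lipschitz bound on $\log u$ then give
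\[
u(t,x,v)\ge c\,u(t+1,x,v)=c\,\E_v\big[W_1u(t,x-X_1,v_1)\big]\ge c'\av{u(t,x,\cdot)}.
\]
Therefore $G_{t,z}\ge c\av{G_{t,z}}$ and $S_t1\ge cZ_t$. With \eqref{one}, we deduce
\begin{equation}\label{Zbound}
Z_t\le C,\qquad Z_{s+t}\ge cZ_sZ_t .
\end{equation}

Put $h=H(p)+\nu-v\cdot p$, so that $S_t=e^{t(\cK-h)}$. Since $S_t1\ge e^{-th}$ and $S_t$ has growth rate zero, $\delta:=\inf h=H(p)-\sigma(p)$ is nonnegative. For $A\ge1$ we have $\cK S_s1\le AZ_s+\eta(A)N_s$. Insert this in the Duhamel formula
\begin{equation}\label{duh}
S_t1=e^{-th}+\int_0^te^{-(t-s)h}\cK S_s1\,ds ,
\end{equation}
and apply Gronwall's lemma to $e^{\delta t}N_t$. We obtain
\begin{equation}\label{gron}
N_t\le e^{\eta(A)t}\Big(e^{-\delta t}+A\int_0^te^{-\delta(t-s)}Z_s\,ds\Big).
\end{equation}
By \eqref{Zbound}, it follows that
\begin{equation}\label{Nbound}
N_t\le CTe^{\kappa(T)}\qquad(t\le T).
\end{equation}
The adjoint $S_t^*$ with respect to $M$ has the kernel $k(v',v)$ and the same $h$, and $\av{S^*_t1}=Z_t$. So $\sup S_t^*1$ also satisfies \eqref{gron} and \eqref{Nbound}. Hence $\av{S_tF}\le CTe^{\kappa(T)}\av F$ for $F\ge0$ and $t\le T$. All the assumptions of Proposition \ref{key} are now checked, and
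\begin{equation}\label{ER}
\cE(T)\le C\big(\log T+\kappa(T)+R(T)\big).
\end{equation}

It remains to bound $R$. For $s\le T$ we have $Z_s\ge\av{e^{-sh}}\ge e^{-\delta s-\omega(T)}$. With \eqref{Zbound}, this gives
\[
e^{-\delta T}\le e^{\omega(T)}Z_T,\qquad e^{-\delta(T-s)}Z_s\le e^{\omega(T)}Z_{T-s}Z_s\le Ce^{\omega(T)}Z_T .
\]
Now \eqref{one} and \eqref{gron} yield $1\le N_T\le CTe^{\kappa(T)+\omega(T)}Z_T$. Since $Z_T\le C$, we conclude that $R(T)\le\log T+\kappa(T)+\omega(T)+C$.

Finally, $\kappa(T)=o(T)$ by (H2). The functions $p\mapsto-\frac1T\log\av{e^{-T(\sigma(p)-v\cdot p+\nu)}}$ are $2\Vm$-Lipschitz, and they tend to $0$ pointwise by (H3). Hence they tend to $0$ uniformly on the ball, which means that $\omega(T)=o(T)$. \hfill$\square$

\step{Step 5. The logarithm is necessary: proof of Theorem \ref{gen} (ii).}
Let $0<\Lambda'<\Lambda$, and let $D$ be the union of the subdifferentials $\partial H(p)$ for $|p|\le\Lambda'$. We have $L_{\Lambda'}\le L_\Lambda$, with equality on $D$. We claim that, if $D$ contains $J$ points $y_i$ at mutual distances at least $1/T$, then
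\begin{equation}\label{count}
2\cE(T)\ge\log J-C .
\end{equation}
For the datum $\Lambda|x|$, \eqref{HL} gives $\varphi^0(T,Ty_i)=TL_{\Lambda'}(y_i)$. For the datum $-TL_{\Lambda'}(-x/T)$, it gives $\varphi^0(T,0)=0$. Therefore
\[
e^{TL_{\Lambda'}(y_i)}G_{T,Ty_i}(v)\ge e^{-\cE(T)},\qquad\E_v\big[W_Te^{TL_{\Lambda'}(X_T/T)}\big]\le e^{\cE(T)} .
\]
As $L_{\Lambda'}$ is $\Lambda'$-Lipschitz and the points $Ty_i$ are $1$-separated, we have for every $X$
\[
\sum_ie^{TL_{\Lambda'}(y_i)-\Lambda|X-Ty_i|}\le e^{TL_{\Lambda'}(X/T)}\sum_ie^{-(\Lambda-\Lambda')|X-Ty_i|}\le Ce^{TL_{\Lambda'}(X/T)} .
\]
Taking expectations gives $Je^{-\cE(T)}\le Ce^{\cE(T)}$, which is \eqref{count}.

If $H$ is not affine on the ball of radius $\Lambda$, then for some $\Lambda'<\Lambda$ it is not affine on some segment of the ball of radius $\Lambda'$. The projection of $D$ on the direction of this segment contains a nontrivial interval. We can thus take $J\ge cT$, and $\cE(T)\ge\frac12\log T-C$. The second assertion follows from this bound, from $\cE\ge R$ and from \eqref{ER}. \hfill$\square$

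\step{Step 6. The sharp constant: proof of Theorem \ref{gen} (iii).}
Here we follow the classical route through a Doob transform and a local limit theorem, as in \cite{LTY}. Given $p$ and the corresponding $Q$, the operator
\[
\cA F=\frac{(\cL+v\cdot p-H(p))(QF)}Q=\int_Vk(v,v')\frac{Q(v')}{Q(v)}\big(F(v')-F(v)\big)M(dv')
\]
is a Markov generator, and $e^{\cA}F\ge c\av F$ for $F\ge0$ by (H1). By Doeblin's theorem, it has an invariant probability $\pi\ge cM$, and $\|e^{t\cA}F-\pi(F)\|_\infty\le Ce^{-ct}\|F\|_\infty$. So $H(p)$ is a simple eigenvalue of $\cL+v\cdot p$, acting on bounded Borel functions, and the rest of the spectrum lies in $\{\operatorname{Re}\lambda\le H(p)-c\}$.

We apply analytic perturbation theory \cite[Chapter VII]{Kato} near each $p$, and cover the ball by finitely many neighbourhoods. There is $\xi_0>0$ such that, uniformly for $|p|\le\Lambda$, $|\xi|\le\xi_0$ and $v\in V$,
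\begin{equation}\label{pert}
\E_v\big[w_Te^{i\xi\cdot X_T}\big]=e^{T(H(p+i\xi)-H(p))}\,\Pi_{p+i\xi}(v)+O(e^{-cT}).
\end{equation}
Here $H$ and $\Pi$ are holomorphic, and $\Pi_p=\pi(1/Q)Q$ lies between two positive constants. In particular $N_T\le C$, and Proposition \ref{proplow} gives $\varphi-\varphi^0\ge-\frac n2\log T-C$.

The Hessian of $H$ is positive definite. Indeed, let $\e$ be a unit vector, and solve $-\cA\psi=v\cdot\e-\pi(v\cdot\e)$. Expanding the eigenvalue to second order, we find
\[
\mathrm D^2H(p)\e\cdot\e=-2\pi(\psi\cA\psi)=\iint k(v,v')\frac{Q(v')}{Q(v)}\big(\psi(v')-\psi(v)\big)^2M(dv')\pi(dv).
\]
If this vanished, then $\cA\psi=0$ $\pi$-a.e., and $v\cdot\e$ would be constant $M$-a.e., which is excluded. Put $y=\nabla H(p)$. Reducing $\xi_0$, we may assume that $\operatorname{Re}H(p+i\xi)\le H(p)-c|\xi|^2$.

Take a real Schwartz function $\phi\not\equiv0$ with $|\phi|\le1$, whose Fourier transform is supported in $\{|\xi|\le\xi_0/2\}$. Set $\chi(x)=(1-|x|^2/r^2)\phi(x)^2$, with $r$ so large that $\int\chi>0$. Then $\chi\le\mathbf 1_{B(0,r)}$, and $\hat\chi$ is supported in $\{|\xi|\le\xi_0\}$. Fourier inversion, \eqref{pert} and the change of variables $\xi\to\xi/\sqrt T$ give, uniformly in $p$ and $v$,
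\[
T^{n/2}\,\E_v\big[w_T\chi(X_T-Ty)\big]\longrightarrow\frac{\Pi_p(v)\int\chi}{\sqrt{\det(2\pi\mathrm D^2H(p))}}\ge c .
\]
Hence $G_{T,Ty}\ge cT^{-n/2}e^{-T(p\cdot y-H(p))}$ for large $T$.

Given $z$, choose $p$ achieving the maximum in $L_\Lambda(z/T)$. Either $z=Ty$, or $|p|=\Lambda$ and $z-Ty$ is a positive multiple of $p$. In both cases $\Lambda|z-Ty|=p\cdot(z-Ty)$, so that
\[
G_{T,z}\ge e^{-\Lambda|z-Ty|}G_{T,Ty}\ge cT^{-n/2}e^{-TL_\Lambda(z/T)} .
\]
By \eqref{HL} and \eqref{cone}, $\varphi-\varphi^0\le\frac n2\log T+C$. Conversely, the set $D$ of Step 5 now has nonempty interior. So \eqref{count} holds with $J\ge cT^n$, and $\cE(T)\ge\frac n2\log T-C$. \hfill$\square$

\step{Step 7. The BGK operator: proof of Theorem \ref{bgk}.}
Assumptions (H1)--(H3) hold, with $\kappa=0$. The inequality in \eqref{defH} reads $(1+\lambda-v\cdot p)Q\ge\av Q$. Dividing by $1+\lambda-v\cdot p$ and integrating gives the conditions in \eqref{disp}. Conversely, under these conditions $Q=(1+\lambda-v\cdot p)^{-1}$ is admissible. This proves \eqref{disp}.

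If $H(p)>\sigma(p)$, the same $Q$ with $\lambda=H(p)$ solves the cell problem. This is the case near $p=0$, and $\mathrm D^2H(0)$ is twice the covariance matrix of $M$. In particular $H$ is not affine on any ball around $0$. Theorem \ref{gen} now gives (i), (ii), the bound $o(T)$, and $\cE(T)\asymp\log T+R(T)$. Since $Z_T\le C$, formula \eqref{exact} will follow from
\begin{equation}\label{twosided}
T\Delta-\log T-C\le-\log Z_T\le2T\Delta+2\log T+C,\qquad\Delta=H(p)-H_T(p).
\end{equation}

Put $m(s)=\av{e^{-s(1+H_T(p)-v\cdot p)}}$ and $Y(t)=e^{t\Delta}Z_t$. Averaging \eqref{duh} gives the renewal equation $Y=m+m*Y$, so $Y=\sum_{j\ge1}m^{*j}$. By \eqref{HT}, $\int_0^Tm=1$. This forces $1+H_T(p)\ge-\Lambda\Vm$, and we also have $H_T(p)\le H(p)\le\Lambda\Vm$. Hence $m(s)\ge e^{-Cs}$, and $\log Y$ is Lipschitz, uniformly in $T$ and $p$.

The lower bound on $m$ gives $\int_0^Te^{-s/T}m(s)\,ds\le1-c/T$. Summing a geometric series, we get $\int_0^Te^{-s/T}Y(s)\,ds\le T/c$. Therefore $Y(T)\le C\int_{T-1}^TY\le CT$, which is the first inequality in \eqref{twosided}.

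For the second one, consider independent variables with density $m\mathbf 1_{[0,T]}$. Their partial sums almost surely visit $[T,2T]$, so that $\int_T^{2T}Y\ge1$. Thus $Y(t)\ge1/T$ for some $t\in[T,2T]$. Using \eqref{Nbound}, we conclude that
\[
T^{-1}e^{-2T\Delta}\le Z_t\le N_{t-T}Z_T\le CTZ_T .\eqno\square
\]

\step{Step 8. The examples.}
For a positive radial density on the unit ball, $\omega(T)=-\log\gamma(\Lambda T)$. The upper bound in \eqref{radial} is thus Theorem \ref{gen} (i). For the lower bound, take $p=\Lambda\e$, so that $H(p)\ge\sigma(p)=\Lambda-1$. By Jensen's inequality, $\gamma(\Lambda s)\le e^{-s\omega(T)/T}$ for $s\le T$. Hence
\[
\int_0^Te^{s\omega(T)/(2T)}\gamma(\Lambda s)\,ds\le\int_0^\infty\sqrt{\gamma(\Lambda s)}\,ds\le1 .
\]
By \eqref{HT}, $H_T(p)\le\Lambda-1-\omega(T)/(2T)$, and \eqref{radial} follows from \eqref{exact}.

Next, let $\beta(s)=o(s)$ be any nondecreasing function with $\beta(s)\ge\sqrt s$. Let $M=\sum_{j\ge2}c_jM_j$, where $M_j$ is the uniform density on $B(0,1-1/j)$ and $c_j$ is proportional to $2^{-j}\inf_{s\ge0}e^{s/j-\beta(s)}>0$. Then $\gamma(s)\le\sum_jc_je^{-s/j}\le Ce^{-\beta(s)}$. For large $\Lambda$, \eqref{radial} gives $\cE(T)\ge c\beta(T)$ for large $T$. So no rate is valid for all symmetric densities.

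Finally, let $M$ be uniform on the unit ball, with $n\ge2$. Then $\gamma(s)\le Cs^{-(n+1)/2}$, and $\int_0^\infty\gamma=\frac n{n-1}$ \cite{Cai}. If $\Lambda<\frac n{n-1}$, Theorem \ref{bgk} (ii) applies. If $\tau:=\frac n{(n-1)\Lambda}<1$, take $p=\Lambda\e$. Then $H(p)=\Lambda-1$ and $Z_T=\sum_{j\ge1}\gamma(\Lambda\,\cdot)^{*j}(T)$. Among $j$ durations with sum $T$, one is at least $T/j$, and $\gamma$ is decreasing. Therefore
\[
Z_T\le\sum_{j\ge1}j\tau^{j-1}\gamma(\Lambda T/j)\le CT^{-(n+1)/2},
\]
and $\cE(T)\ge R(T)\ge\frac{n+1}2\log T-C$. The upper bound $C\log T$ is Theorem \ref{bgk} (i). \hfill$\square$

\end{document}
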